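\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{step}{Step}

\newcommand{\tb}{\overline{tb}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}

\title[Maximal Thurston-Bennequin number of L-space knots]{Maximal Thurston-Bennequin number of L-space knots and taut foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lidman and Sivek conjectured that the maximal Thurston-Bennequin number of an L-space knot of genus $g$ is $2g-1$. We prove this for all L-space knots of tunnel number one. The proof rests on a method, valid for every L-space knot, which turns a taut foliation of the exterior with boundary slope $2g-1$ into a Legendrian representative with Thurston-Bennequin number $2g-1$. In particular, the whole conjecture is a consequence of the relative L-space conjecture.
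\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a knot in $S^3$ of genus $g(K)$, and let $\tb(K)$ be the largest Thurston-Bennequin number of a Legendrian representative of $K$ in the standard tight contact structure. The integers below $\tb(K)$ are the coefficients of the Legendrian surgeries along $K$, and the traces of these surgeries are Stein. Bennequin's inequality gives $\tb(K)\leq 2g(K)-1$. To show that a bound of this kind is attained one has to produce a Legendrian knot, and even a simple knot type may need a very complicated front. Yasui \cite{Y} found such representatives in Stein handle decompositions of $D^4$, and used them to disprove a conjecture of Lidman and Sivek \cite{LS} on reducible Legendrian surgeries.

This paper concerns another conjecture from \cite{LS}. A knot is an \textit{L-space knot} if some positive surgery along it is a Heegaard Floer L-space.

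\begin{conjecture}[Lidman and Sivek \cite{LS}]\label{conj}
Every L-space knot $K$ satisfies $\tb(K)=2g(K)-1$.
\end{conjecture}

Lidman and Sivek proved the equality for positive knots and for Berge knots, and showed that it passes to cables which are L-space knots. It also holds for $(1,1)$ L-space knots, since Nie \cite{Nie1} showed that they are positive braid closures. In each of these cases the representative comes from an explicit diagram. However, L-space knots are not classified, and a hyperbolic L-space knot need not be a positive braid closure \cite{BK}. We prove the following theorem without drawing a diagram.

\begin{theorem}\label{thm:tunnel}
Every L-space knot $K$ of tunnel number one satisfies $\tb(K)=2g(K)-1$.
\end{theorem}

The main ingredient applies to all L-space knots. Let $M$ be the exterior of $K$. Following Boyer, Gordon and Hu \cite{BGH1}, we say that a rational slope is \textit{foliation-detected} if $M$ has a co-oriented taut foliation, transverse to $\partial M$, whose restriction to $\partial M$ has no Reeb annulus and has a closed leaf of that slope. Foliations are only assumed to be $C^0$, and taut means that every leaf meets a closed transversal.

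\begin{theorem}\label{thm:method}
Let $K$ be a non-trivial L-space knot. If the slope $2g(K)-1$ is foliation-detected, then $\tb(K)=2g(K)-1$.
\end{theorem}

The $r$-surgery along a non-trivial L-space knot is an L-space exactly when $r\geq 2g(K)-1$. The relative L-space conjecture \cite{BGH2} predicts that the foliation-detected rational slopes are those in the closure of the set of non-L-space slopes. It thus predicts that the hypothesis of Theorem~\ref{thm:method} always holds.

\begin{corollary}\label{cor:Lspace}
The relative L-space conjecture implies Conjecture~\ref{conj}.
\end{corollary}

We do not prove Conjecture~\ref{conj} in full. We construct the required foliation only for tunnel number one, and Remark~\ref{rem:ties} explains where the construction stops.

Theorem~\ref{thm:tunnel} determines the Legendrian surgeries and the Stein traces of these knots.

\begin{corollary}\label{cor:Stein}
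Let $K$ be an L-space knot of tunnel number one. The following are equivalent for an integer $m$.
\begin{enumerate}
\item The $m$-surgery along $K$ is a Legendrian surgery in the standard tight contact structure.
\item The trace of the $m$-surgery along $K$ admits a Stein structure.
\item The $m$-surgery along $K$ is not an L-space.
\end{enumerate}
\end{corollary}

Whether (2) implies (1) is the problem discussed at the end of \cite{Y}. For general knots it does not \cite{MPV}.

We comment on related work. Taut foliations on surgeries along positive braid closures were constructed by Krishna \cite{Kr} and, for all $r<2g(K)-1$, by Nie \cite{Nie2}. These results deduce foliations from positivity, whereas Theorem~\ref{thm:method} goes in the opposite direction. The passage from foliations to contact structures is due to Eliashberg and Thurston \cite{ET}, and Massoni and Zung \cite{MZ} have recently used it to study boundary slopes. The new point here is that the contact structure obtained on $M$ extends to the \emph{tight} structure on $S^3$, although $S^3$ has no taut foliation. For Theorem~\ref{thm:tunnel} we use an action of a fibered knot group on the line, considered in \cite{BGH1}. We convert it into a foliation by an argument modeled on Brown's criterion for one-relator groups \cite{Br}. The closest earlier result is Li's theorem \cite{Li} that a closed irreducible orientable 3-manifold of Heegaard genus two with left-orderable fundamental group has a taut foliation.

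\section{Sutured Floer homology and notation}\label{sec:prelim}

For a knot $J$, we denote its mirror by $\bar J$, and its meridian and longitude by $\mu$ and $\lambda$. The class $k\mu+\lambda$ has slope $k$, and $\mu$ has slope $\infty$. Floer homology has coefficients in $\F=\Z/2$. We refer to \cite{Ho} for convex surfaces and basic slices. A \textit{layer} is a contact structure on $T^2\times[0,1]$ with convex boundary.

\subsection{Convex tori and Euler numbers}
Let $T$ be a convex torus in a contact manifold, with $2j$ essential dividing curves. Choose coordinates $(a,b)\in\R^2/\Z^2$ in which the dividing set is the zero set of $u=\cos 2\pi jb$. Near $T$, the contact structure $\xi$ is the kernel of $\beta+u\,dz$, where $\beta$ is a 1-form on $T$ and $\partial_z$ is a transverse contact vector field. The contact condition is linear in $\beta$. For the appropriate sign in $p=\pm\sin 2\pi jb$, it is satisfied by
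\[
\beta_q=p\,da+q\,db
\]
for every constant $q$. Deforming $\beta$ linearly to $\beta_0$, we obtain from $\partial_b\in\ker(\beta_0+u\,dz)$ a homotopy class of nowhere zero sections of $\xi|_T$. We call it the \textit{ruling section}, since for a torus in standard form it is tangent to the Legendrian ruling.

\begin{lemma}\label{lem:winding}
Suppose that the characteristic foliation of $T$ is non-singular and transverse to $\partial_b$, and let $w$ be a vector field directing it. Relative to the ruling section, $w$ rotates $\pm j$ times along the $b$-circles and zero times along the $a$-circles.
\end{lemma}

\begin{proof}
Let $q=\pm1$ be the sign of $\beta(\partial_b)$. The linear path from $\beta$ to $\beta_q$ consists of nowhere zero forms, so we may assume that $\beta=\beta_q$. The vector fields
\[
X_q=\partial_b-q(p\,\partial_a+u\,\partial_z),\qquad X'=u\,\partial_a-p\,\partial_z
\]
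form a frame of $\ker(\beta_q+u\,dz)$ for all real $q$, and $X_0=\partial_b$. Thus $X_q$ represents the ruling section. The lemma follows from $\pm w=q\,\partial_a-p\,\partial_b=qu\,X'-p\,X_q$.
\end{proof}

Let $\xi$ be a contact structure on a knot exterior whose boundary is such a torus. The \textit{Euler number} $e(\xi)$ is the Euler class of $\xi$ relative to the ruling section, evaluated on an oriented Seifert surface. The Euler number of a layer attached to the exterior is defined in the same way using $\lambda\times[0,1]$. Euler numbers add under gluing. We recall the following facts from \cite{Ho}.
\begin{itemize}
\item On a convex surface bounded by ruling curves, the relative Euler class equals $\chi(R_+)-\chi(R_-)$. The complement of a standard neighborhood of a Legendrian knot $\mathcal{K}$ has Euler number $\pm r(\mathcal{K})$, where $r$ is the rotation number.
\item Let $k<n$ be integers. The two basic slices from slope $n$ to slope $\infty$ have Euler numbers $\varepsilon(n+1)$, $\varepsilon=\pm1$. Each splits along a convex torus of slope $k$. The part from $n$ to $k$ has Euler number $\varepsilon(n-k)$, and it is the difference between the standard neighborhoods of a Legendrian knot and of an $(n-k)$-fold stabilization.
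\end{itemize}

\subsection{Sutured Floer homology}
Let $M$ be the exterior of a knot $J$ of genus $g\geq1$, and let $\Gamma_s$ be a pair of curves of slope $s$ on $\partial M$. We write
\[
H(J,s)=SFH(-M,-\Gamma_s)=\bigoplus_{e\in\Z}H(J,s;e).
\]
Here $e$ is the first Chern class of a relative spin$^c$ structure, taken with respect to the ruling section and evaluated on a Seifert surface. It is twice the symmetrized Alexander grading. We use four known properties.

\smallskip
\noindent\textbf{(S1) Gluing} (\cite{HKM1,HKM2,J2}). A compact contact 3-manifold with convex boundary has a contact class $EH$ in sutured Floer homology. For a contact structure $\xi$ on $M$ with dividing set $\Gamma_s$, it lies in $H(J,s;e(\xi))$. A layer $L$ from slope $s$ to slope $s'$ induces a linear map $\Phi_L\colon H(J,s)\to H(J,s')$, which shifts the grading by the Euler number of $L$ and sends $EH(\xi)$ to $EH(\xi\cup L)$.

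If a sutured manifold is completed to a closed manifold $Y$ by a contact manifold $(W,\zeta)$, there is likewise a linear map $\Phi_\zeta$ to $\widehat{HF}(-Y)$ which sends $EH(\xi)$ to the contact invariant $c(\xi\cup\zeta)$. These maps respect composition. The map $\Phi_\zeta$ factors through $x\mapsto x\otimes EH(\zeta)$, so it vanishes if $EH(\zeta)=0$. Overtwisted structures have vanishing invariants.

\smallskip
\noindent\textbf{(S2) Bypass triangles} (Honda; see \cite{EVZ,LeS}). For $k\in\Z$ and $\varepsilon=\pm1$ there is an exact triangle
\[
H(J,k+1)\longrightarrow H(J,k)\longrightarrow H(J,\infty)\longrightarrow H(J,k+1).
\]
The maps are induced by basic slices, and they shift the grading by $\varepsilon$, $-\varepsilon(k+1)$ and $\varepsilon k$, respectively.

\smallskip
\noindent\textbf{(S3) Gradings} (\cite{J1,FJR}). Let $k\neq0$ be an integer. Then $H(J,k;e)=0$ for $|e|>2g-1+|k|$. The graded Euler characteristic of $H(J,k)$ is $\Delta_J(t)(1-t^k)/(1-t)$ up to a unit, where multiplication by $t$ changes $e$ by $2$. The groups $H(J,s;\pm e)$ and $H(\bar J,-s;\pm e)$ all have the same rank. If $J$ is fibered, then $H(J,\infty;\pm2g)\cong\F$.

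\smallskip
\noindent\textbf{(S4) The bypass relation} (\cite{HKM2,Ma}). A disk with six marked boundary points has three dividing sets which consist of three parallel arcs. The three corresponding $S^1$-invariant contact structures on $S^1\times D^2$ have the same relative Euler class, and the sum of their contact classes is zero.

\subsection{L-space knots}
An L-space knot is fibered \cite{Gh2,Ni} and strongly quasipositive \cite{He1}. In particular, it has Legendrian representatives with $tb+|r|=2g-1$. The only L-space knot of genus one is the right-handed trefoil \cite{Gh2}, which has $\tb=1$.

\begin{lemma}\label{lem:support}
Let $K$ be an L-space knot of genus $g\geq2$, and put $n=2g-1$. Let $E$ be the set of $e$ with $H(K,n;e)\neq0$.
\begin{enumerate}
\item $H(K,n+1;\pm1)=0$ and $H(K,n;0)\cong\F$.
\item If two distinct elements of $E$ are congruent modulo $2n$, then both belong to $\{0,\pm2n\}$.
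\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $\Delta_K$ to be a polynomial with constant term $1$. By \cite{OS} we have $\Delta_K(t)/(1-t)=\sum_{d\in S}t^d$ for a set $S$ of non-negative integers which contains $0$ and all integers greater than $n$, but not $n$. By (S3), the Euler characteristic of $H(K,k)$ is
\[
P_k(t)=(1-t^k)\sum_{d\in S}t^d .
\]
For $k>0$ this polynomial has non-zero terms in degrees $0$ and $n+k$. The bound in (S3) therefore forces $t^d$ to correspond to $e=2d-n-k$.

The polynomial $P_{n+1}$ has exactly one term in each residue class of exponents modulo $n+1$, and its coefficients in degrees $n$ and $n+1$ vanish. The polynomial $P_n$ has exactly one term in each non-zero residue class modulo $n$, and its remaining terms are $1-t^n+t^{2n}$.

The group $H(K,k)$ is the knot Floer homology of the dual knot of the $k$-surgery. Its rank is $k$ for $k=2g$, and $k+2$ for $k=2g-1$ (\cite[Section~4]{Ra}; see also \cite{He2}). In both cases this is the number of terms of $P_k$. Hence $H(K,k)$ has rank one in the gradings given by these terms and vanishes in the others.
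\end{proof}

By (S3), the same statements hold for $H(\bar K,-n-1)$ and $H(\bar K,-n)$, with the same set $E$.

\section{The method}\label{sec:method}

In this section we prove Theorem~\ref{thm:method}. Let $K$ be an L-space knot of genus $g\geq2$ with exterior $M$, and assume that the slope $n=2g-1$ is foliation-detected.

Let $Y=M\cup_T\bar M$ be the double of $M$ along $T=\partial M$, and let $\rho$ be the reflection of $Y$ in $T$. Then $\bar M$ is the exterior of $\bar K$, and the slope $n$ of $K$ is the slope $-n$ of $\bar K$. Fix a Seifert surface $F\subset M$. On $\bar M$ we use the Seifert surface $\bar F=-\rho(F)$, so that $F\cup\bar F$ is a closed oriented surface. If $\xi$ is a contact structure on $Y$ for which $T$ is convex, we put
\[
e_1(\xi)=e(\xi|_M),\qquad e_2(\xi)=e(\xi|_{\bar M}).
\]
The Legendrian representative is obtained in three steps.

\begin{step}\label{step1}
Double the foliation and approximate it by a contact structure $\xi$ on $Y$. Then $c(\xi)\neq0$, and the absence of Reeb annuli forces $e_1(\xi)\neq e_2(\xi)$.
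\end{step}

\begin{step}\label{step2}
Change $\xi$ near $T$, keeping these two properties, until $T$ has only two dividing curves.
\end{step}

\begin{step}\label{step3}
Use Lemma~\ref{lem:support} to show that $e_1(\xi)=0$. Then discard $\bar M$ and fill $M$ with a standard neighborhood of a Legendrian knot. The result is the tight $S^3$.
\end{step}

Only Step~\ref{step3} uses the L-space condition.

\subsection{Step~\ref{step1}}
Take coordinates $(a,b)$ on $T$ in which the $a$-circles have slope $n$ and the $b$-circles are meridians.

\begin{lemma}\label{lem:position}
The manifold $M$ has a co-oriented foliation $\cF$, with smooth leaves and continuous tangent plane field, satisfying the following.
\begin{enumerate}
\item $\cF$ is a product on a collar of $T$, and $\cF|_T$ is transverse to $\partial_b$.
\item There is a smooth annulus $A\subset T$ of slope $n$ such that the oriented foliation $\cF|_T$ points strictly inward along $\partial A$.
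\item Every point of $M$ lies on a smooth closed transversal.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a foliation which detects the slope $n$. Let $c$ be a closed leaf on $T$, and let $\Lambda$ be the leaf containing it. Since $c$ is not null-homologous in $M$, the leaf $\Lambda$ is not a compact surface with boundary $c$. Hence $\Lambda$ contains a proper arc from $c$ to another boundary component, or a proper ray starting on $c$. Intersection with it gives a homomorphism $\pi_1(\Lambda)\to\Z$ which sends $c$ to a generator.

Blow up $\Lambda$ to $\Lambda\times[0,1]$, and foliate this product by suspending a diffeomorphism of $[0,1]$ with a hyperbolic interior fixed point along this homomorphism. The new foliation is taut and has no Reeb annulus on $T$. It has an attracting closed leaf of slope $n$ on $T$, for the right choice of the diffeomorphism.

A foliation of a torus without Reeb annuli is topologically a suspension. After an isotopy, the foliation on a collar is therefore the product of an interval with a suspension which is transverse to $\partial_b$ and smooth near the attracting leaf. This gives (1) and (2). A further isotopy makes all leaves smooth and the tangent plane field continuous \cite{Ca}, and achieves (3) \cite{CKR}. These modifications are made in flow boxes, and we make them relative to a smaller collar.
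\end{proof}

\begin{proposition}\label{prop:double}
There is a contact structure $\xi$ on $Y$ with $c(\xi)\neq0$ such that $T$ is convex with $2j$ dividing curves of slope $n$ for some $j\geq1$, and
\[
e_1(\xi)-e_2(\xi)=\pm2jn .
\]
\end{proposition}

\begin{proof}
Extend $\cF$ to $Y$ so that $\rho$ preserves the foliation and its co-orientation. A smooth closed transversal has a Poincar\'e dual closed 2-form which is non-negative on $T\cF$ and positive on $T\cF$ near the transversal. By Lemma~\ref{lem:position}(3), a finite sum $\omega$ of such forms is positive on $T\cF$ everywhere. The two components of $\partial A$, oriented as positive transversals, represent $n\mu$ and $-n\mu$ in $H_1(Y;\R)=\R\mu$. By adding a non-negative multiple of the dual form of one of them, we make $\omega$ exact.

By \cite{Bo,KR}, the plane field $T\cF$ is a $C^0$-limit of positive contact structures and also of negative ones. Take sufficiently close approximations $\xi$ and $\xi_-$. As in \cite{ET}, the form $\omega$ makes $Y\times[-1,1]$ a weak symplectic filling of $(Y,\xi)\sqcup(-Y,\xi_-)$. Cap off the second boundary component. Since $\omega$ is exact, the resulting filling of $(Y,\xi)$ can be made strong. Both operations are provided by \cite{El2}. Hence $c(\xi)\neq0$ by \cite{Gh1}.

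Since $\xi$ is close to $T\cF$, its characteristic foliation on $T$ is non-singular, is transverse to $\partial_b$, and has $A$ as a trapping annulus. So it has a closed leaf of slope $n$. After a small perturbation it is Morse-Smale, and $T$ is convex with $2j$ dividing curves of slope $n$. The dividing curves can be taken $C^1$-close to closed leaves, and then straightened by an isotopy along the $b$-circles. Thus Lemma~\ref{lem:winding} applies to the characteristic vector field $w$.

Let $e_1'$ and $e_2'$ be the Euler numbers of $\xi$ on $F$ and $\bar F$ relative to $w$. They can be computed from $T\cF$ and a vector field directing $\cF|_T$. The reflection $\rho$ fixes this vector field and reverses the orientation of the leaves. Since $\bar F=-\rho(F)$, we get $e_1'=e_2'$. The curve $\partial F=-\partial\bar F$ winds $n$ times in the $b$-direction. By Lemma~\ref{lem:winding}, we have $e_1(\xi)=e_1'+\kappa$ and $e_2(\xi)=e_2'-\kappa$ with $|\kappa|=jn$.
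\end{proof}

\subsection{Step~\ref{step2}}

\begin{proposition}\label{prop:two}
There is a contact structure $\xi$ on $Y$ with $c(\xi)\neq0$ such that $T$ is convex with two dividing curves of slope $n$, and $e_1(\xi)-e_2(\xi)$ is an odd multiple of $2n$.
\end{proposition}

\begin{proof}
Suppose that $c(\xi)\neq0$, that $T$ has $2j\geq4$ dividing curves of slope $n$, and that
\begin{equation}\label{eq:parity}
e_1(\xi)-e_2(\xi)\equiv2jn\pmod{4n}.
\end{equation}
We find a contact structure with the same properties for $j-1$. The proposition then follows from Proposition~\ref{prop:double} by induction.

By Giroux flexibility, we may assume that a neighborhood of $T$ is $S^1\times B$ with the contact form $\beta_0+u\,dz$, where $S^1$ is the $a$-circle and $B$ is an annulus. This structure is $S^1$-invariant, and the dividing set of $B$ consists of $2j$ spanning arcs. Take a disk $D\subset B$ which meets three consecutive arcs, each in one segment. Replacing these segments by the other two configurations in (S4), we obtain contact structures $\xi'$ and $\xi''$ on $Y$. By (S1) and (S4),
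\[
c(\xi)=c(\xi')+c(\xi'').
\]
We may therefore assume that $c(\xi')\neq0$.

The new dividing set of $B$ has $2j-2$ spanning arcs and one boundary-parallel arc on each side. Choose a core circle of $B$ which meets each spanning arc once and misses the other two arcs. The torus $T'$ over it is convex for $\xi'$ after a small perturbation, with $2j-2$ dividing curves of slope $n$.

Consider the layer between $T'$ and the boundary component of $S^1\times B$ lying in $M$. Its base annulus has exactly one boundary-parallel dividing arc. So its relative Euler class is $\pm1$ on the base annulus, and it is $0$ on an $S^1$-invariant annulus. Its Euler number is thus $\pm n$. Using $T'$ in place of $T$, we get $e_1(\xi')=e_1(\xi)\pm n$. The sum $e_1+e_2$ is the value of the Euler class on $F\cup\bar F$, which is unchanged by (S4). Hence $e_1-e_2$ changes by $\pm2n$, and \eqref{eq:parity} holds for $\xi'$ and $j-1$.
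\end{proof}

\subsection{Step~\ref{step3}}
For an integer $k$, let
\[
\sigma_k\colon H(K,k)\to\widehat{HF}(-S^3)=\F
\]
be the map given by filling $M$ with the tight solid torus whose dividing set is $\Gamma_k$. The next lemma compares $H(K,n)$ with knot Floer homology by attaching a basic slice, as Stipsicz and V\'ertesi do in \cite{SV}.

\begin{lemma}\label{lem:sigma}
The map $\sigma_n$ is injective on $H(K,n;0)$.
\end{lemma}

\begin{proof}
Let $x$ be the generator of $H(K,n;0)\cong\F$. Choose a Legendrian representative of $K$ in the standard contact structure with $tb=k\leq-2$ and $|r|=n-k$. The contact class $y$ of its complement lies in $H(K,k;\varepsilon(n-k))$ for some $\varepsilon=\pm1$, and $\sigma_k(y)\neq0$.

By (S2) there is an exact sequence
\[
H(K,k+1;\varepsilon(n-k+1))\to H(K,k;\varepsilon(n-k))\to H(K,\infty;\varepsilon(n+1)).
\]
By (S3), the first group vanishes and the last has rank one. So $y$ is the only non-zero element of the middle group.

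There is also an exact sequence
\[
H(K,n+1;\varepsilon)\to H(K,n;0)\to H(K,\infty;\varepsilon(n+1)),
\]
whose first group vanishes by Lemma~\ref{lem:support}. So the second map does not kill $x$. This map is induced by a basic slice from $n$ to $\infty$. Let $L$ be the part of the slice from $n$ to $k$. Then $\Phi_L(x)$ is a non-zero element of $H(K,k;\varepsilon(n-k))$, and hence $\Phi_L(x)=y$. The union of $L$ and the tight solid torus of slope $k$ is the tight solid torus of slope $n$. Therefore $\sigma_n(x)=\sigma_k(y)\neq0$.
\end{proof}

The mirror behaves in the opposite way.

\begin{lemma}\label{lem:mirror}
There is a layer $L$ on $\partial\bar M$ from slope $-n$ to slope $-n$, with Euler number $-2n$, which contains a boundary-parallel convex torus of slope $\infty$ and satisfies $H(\bar K,-n;0)\subset\operatorname{Im}\Phi_L$.
\end{lemma}

\begin{proof}
Apply (S2) to $\bar K$ with $(k,\varepsilon)=(-n,-1)$ and with $(k,\varepsilon)=(-n-1,1)$. We obtain exact sequences
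\begin{gather*}
H(\bar K,-n;2n)\to H(\bar K,\infty;n+1)\to H(\bar K,-n+1;2n+1),\\
H(\bar K,\infty;n+1)\to H(\bar K,-n;0)\to H(\bar K,-n-1;1).
\end{gather*}
The last groups vanish, by (S3) and Lemma~\ref{lem:support} respectively. So the first map of each sequence is onto. Let $L$ be the union of the two basic slices which induce these maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:method}]
The theorem holds for the trefoil, so we assume $g\geq2$. Let $\xi$ be as in Proposition~\ref{prop:two}, and let $\xi_1$ and $\xi_2$ be its restrictions to $M$ and $\bar M$. Since $c(\xi)\neq0$, both $EH(\xi_1)$ and $EH(\xi_2)$ are non-zero by (S1). Thus $e_1(\xi)$ and $e_2(\xi)$ belong to $E$. They differ by an odd multiple of $2n$. By Lemma~\ref{lem:support}, one of them is $0$ and the other is $\pm2n$.

Suppose that $e_2(\xi)=0$. By Lemma~\ref{lem:mirror}, we have $EH(\xi_2)=\Phi_L(y)$ for some $y$. Hence
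\[
c(\xi)=\Phi_{\xi_1}(\Phi_L(y))=\Phi_{\zeta}(y),\qquad\text{where }\zeta=\xi_1\cup L .
\]
Regard $\zeta$ as a contact structure on $M$ with dividing set $\Gamma_n$. Its Euler number is $0$ or $\pm4n$. In the second case $EH(\zeta)=0$ by (S3). In the first case, note that $\zeta$ contains a boundary-parallel convex torus with meridional dividing curves. Filling $M$ thus gives an overtwisted $S^3$, so $\sigma_n(EH(\zeta))=0$, and $EH(\zeta)=0$ by Lemma~\ref{lem:sigma}. In both cases $\Phi_\zeta=0$ by (S1). This contradicts $c(\xi)\neq0$.

Therefore $e_1(\xi)=0$, and Lemma~\ref{lem:sigma} gives $\sigma_n(EH(\xi_1))\neq0$. The union of $\xi_1$ and the tight solid torus of slope $n$ is then a tight contact structure on $S^3$. It is the standard one by \cite{El1}. The Legendrian core of the solid torus represents $K$ and has $tb=n$. With Bennequin's inequality, this shows $\tb(K)=2g-1$.
\end{proof}

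\section{Knots of tunnel number one}\label{sec:tunnel}

We now supply the input of the method.

\begin{proposition}\label{prop:detect}
Let $K$ be a hyperbolic fibered knot of tunnel number one. Then the slope $n=2g(K)-1$ is foliation-detected.
\end{proposition}

Let $M$ be the exterior of $K$, let $G=\pi_1(M)$, and write $\widetilde X$ for the preimage of $X\subset M$ in the universal cover. We let $G$ act on $\R$, and construct a non-singular flow on $M$ together with an equivariant function $\widetilde M\to\R$ which increases along it. The level sets of this function give the foliation.

\subsection{The action}
The following action is well known; compare \cite{BGH1}.

\begin{lemma}\label{lem:action}
The group $G$ acts on $\R$ by increasing homeomorphisms, commuting with the integer translations, in such a way that
\begin{enumerate}
\item $\mu(x)>x$ for all $x\in\R$;
\item $\lambda\mu^n$ has a fixed point;
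\item some point has trivial stabilizer.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the interior of the fiber $F$ a complete hyperbolic metric of finite area. The conjugation action of $G$ on $\pi_1(F)$ induces an action on the circle at infinity. The peripheral subgroup fixes the parabolic point of $\lambda$. Since $H^2(G;\Z)=0$, the action lifts to $\R$, and we can choose the lift so that the translation number of $\mu$ is any given integer. The translation number of $\lambda$ does not depend on the lift. It is the relative Euler number of the hyperbolic structure, which is $\pm\chi(F)$. Orient $\R$ so that it equals $-n$, and give $\mu$ the translation number $1$. Then (1) and (2) hold.

Suppose that $x\in G$ fixes an open arc of the circle pointwise. Choose a hyperbolic element $y\in\pi_1(F)$, not a proper power, with both fixed points in the arc. Then $x$ commutes with $y$. So the fixed set of $x$ is $y$-invariant, and it is the whole circle. Thus $x$ centralizes $\pi_1(F)$, and $x=1$ because $K$ is hyperbolic. The fixed set of every non-trivial element is therefore nowhere dense, and (3) follows from Baire's theorem.
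\end{proof}

\subsection{The flow}
Given a flow on $M$, we call a function on a subset of $\widetilde M$ \textit{increasing} if its value at $x$ is strictly less than its value at $y$ whenever $y$ is reached from $x$ in positive time. The orbit is allowed to leave the subset in between.

\begin{lemma}\label{lem:flow}
There are a non-singular vector field $Z$ on $M$ tangent to $\partial M$, a compact set $C$ containing a neighborhood of $\partial M$, and a continuous equivariant increasing function $f_0\colon\widetilde C\to\R$, with the following properties.
\begin{enumerate}
\item No forward or backward half-orbit is contained in $M\setminus\operatorname{int}C$.
\item The level sets of $f_0$ define a foliation of $\partial M$ which has no Reeb annulus and has a closed leaf of slope $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=M_1\cup(T\times[0,1])$, where $\partial M=T\times\{1\}$ and $M_1$ is a genus two handlebody with one 2-handle attached. Choose a complete system of meridian disks which meets the attaching circle minimally. We obtain a presentation $G=\langle x_1,x_2\mid R\rangle$. The word $R$ is cyclically reduced, since a cancelling pair would give a wave, and surgery along the wave would reduce the number of intersections. As $G$ is neither cyclic nor a free product, $x_1\neq1$ and the letter $x_2$ occurs in $R$. By Weinbaum's theorem \cite{We}, no proper non-empty subword of a cyclic permutation of $R$ is trivial in $G$. Thus the boundary of each 2-cell of the Cayley complex is an embedded circle.

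Let $Z_0$ be a Morse-Smale gradient-like vector field for this handle decomposition of $M_1$, pointing outward along $\partial M_1$. It has a zero $o$ of index $0$, zeros $p_1,p_2$ of index $1$, and a zero $q$ of index $2$. Their lifts correspond to the vertices, edges and 2-cells of the Cayley complex. By the previous paragraph, a lift of $p_2$ and a lift of $q$ are joined by at most one trajectory.

\smallskip
\noindent\textit{Heights.}
We assign a real number $h$ equivariantly to each lift of a zero. First assign to one lift of $q$ a point with trivial stabilizer. Distinct lifts of $q$ then have distinct heights. Among the trajectories from a given lift of $p_2$ to lifts of $q$, exactly one ends at the lowest height. Let $\gamma_2$ be its image in $M$, and give the lift of $p_2$ that height.

Next assign to one lift of $o$ a point with trivial stabilizer. By subtracting a large integer, we arrange that each vertex is lower than every 2-cell containing it. A lift of $p_1$ receives two trajectories, from vertices of distinct heights. Let $\gamma_1$ be the image of the one from the higher vertex, and give the lift of $p_1$ the height of that vertex.

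With these choices, $h$ takes the same value at the two ends of a lift of $\gamma_1$ or $\gamma_2$, and it strictly increases along every other trajectory joining two zeros.

\smallskip
\noindent\textit{Removing the zeros.}
We use the local part of the cancellation theorem \cite[proof of Theorem~5.4]{Mi}. After $Z_0$ is put in normal form along the closed arcs $\bar\gamma_1$ and $\bar\gamma_2$, their union has a neighborhood $U$, consisting of two closed balls, with the following property. For every smaller neighborhood $U'$, one can change $Z_0$ inside $U'$ to a nowhere zero vector field $Z$ such that no half-orbit of $Z$ stays in $U$. This part of the theorem does not require $\gamma_i$ to be the only trajectory between its endpoints.

We take $U'\subset\operatorname{int}U$ to be a union of two closed balls. Each component of $\widetilde U'$ has a height $h$. If $U'$ is small enough, the following holds.

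\begin{itemize}
\item[$(*)$] If an orbit segment of $Z_0$ starts and ends in $\widetilde U'$ and is not contained in $\widetilde U$, then the component in which it ends is strictly higher than the component in which it starts.
\end{itemize}

Otherwise we could shrink $U'$ to $\bar\gamma_1\cup\bar\gamma_2$ and take a sequence of counterexamples. Orbits of $Z_0$ have bounded length. After applying deck transformations, a subsequence converges to a broken trajectory which starts and ends on lifts of the arcs $\bar\gamma_i$ and leaves the interior of $\widetilde U$. It contains a trajectory between two zeros which is not a lift of $\gamma_1$ or $\gamma_2$. So $h$ strictly increases along it, a contradiction.

Fix such a $U'$ and such a $Z$. Take coordinates $(a,b)$ on $T$ as in Section~\ref{sec:method}, with the $b$-circles oriented by $\mu$. Extend $Z$ over the collar as $(1-t)\partial_t+\chi(t)\partial_b$, where $\chi=0$ near $t=0$ and $\chi=1$ for $t\geq1/2$. Put $C=U'\cup(T\times[1/2,1])$. Then (1) holds, because outside $\operatorname{int}C$ the field $Z$ is gradient-like and has no zeros.

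\smallskip
\noindent\textit{The function.}
Since no half-orbit stays in $U$, there is a smooth function $\phi$ on $U$ with $Z\phi>0$. Indeed, each point of $U$ lies in a flow box whose ends are outside $U$. Such a box supports a function whose derivative along $Z$ is non-negative on $U$ and positive at the point, and we add finitely many of these. On one lift of each ball of $U'$ put $f_0=h+\delta\phi$, and extend equivariantly. Up to deck transformations, only finitely many pairs of components occur in $(*)$. So for small $\delta>0$, the function $f_0$ is increasing on $\widetilde U'$.

By Lemma~\ref{lem:action}(1), there are increasing homeomorphisms $\psi$ of $\R$ with $\psi(b+1)=\mu\psi(b)$. They form a path-connected space, which is preserved by composition with $\lambda\mu^n$. Choose a continuous family $\psi_a$ in this space with $\psi_{a+1}=\lambda\mu^n\psi_a$. On one lift of $T\times[1/2,1]$ put $f_0(a,b,t)=\psi_a(b)+N$ with $N\in\Z$, and extend equivariantly.

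This function increases along $Z$, and orbits never leave $T\times[1/2,1]$ in forward time. The orbit segments from $U'$ to $T\times\{1/2\}$ which do not return to $U'$ have bounded length. So for large $N$, the function $f_0$ is increasing on all of $\widetilde C$. Its level sets on the boundary are graphs over the $a$-axis, and a fixed point of $\lambda\mu^n$ gives a closed leaf of slope $n$. This proves (2).
\end{proof}

\begin{lemma}\label{lem:extend}
The function $f_0$ extends to a continuous equivariant increasing function $f\colon\widetilde M\to\R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flow}(1), each point of $M\setminus\operatorname{int}C$ lies on an embedded orbit segment with both ends in $\operatorname{int}C$. Hence $M\setminus\operatorname{int}C$ is covered by finitely many embedded flow boxes $P\cong D^2\times[0,1]$ with $D^2\times\{0,1\}\subset C$. We add them to $C$ one at a time.

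Identify $P$ with one of its lifts. It suffices to extend $f_0|_{P\cap\widetilde C}$ to a continuous function on $P$ which is strictly increasing on each segment $\{d\}\times[0,1]$. Indeed, orbits enter and leave $P$ through $\widetilde C$, so the equivariant extension is again increasing.

Order the compact space $P$ along these segments. By Nachbin's theorem \cite{Na}, a continuous weakly increasing function on a closed subset of a compact ordered space extends to such a function on the whole space. Given $x<y$ in $P$, we can first extend $f_0$ to these two points as a strictly increasing function, and then apply the theorem. The resulting extension is strictly increasing on all ordered pairs near $(x,y)$. Countably many such extensions suffice for all ordered pairs, and they are uniformly bounded by the values on $D^2\times\{0,1\}$. A convex combination of them with positive coefficients is the required function.
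\end{proof}

\subsection{The foliation}

\begin{proof}[Proof of Proposition~\ref{prop:detect}]
On a flow box in $\widetilde M$, the map $(d,t)\mapsto(d,f(d,t))$ is a homeomorphism onto its image. So the level sets of $f$ define a co-oriented $C^0$ foliation of $M$, transverse to the flow, with the required boundary behavior. The holonomy of a leaf along a loop is the germ of the action of the corresponding element of $G$, up to inversion. It remains to achieve tautness.

A non-compact leaf meets a closed transversal, and a leaf with boundary meets the transversal $\mu$. A closed leaf $\Sigma$ separates $M$, so it meets no closed transversal. Thus the union of the closed leaves is compact. Each closed leaf is a torus, since it separates and is transverse to a non-singular flow. Let $W(\Sigma)$ be the side of $\Sigma$ which does not contain $\partial M$. These regions are nested or disjoint, and closed leaves close to $\Sigma$ are parallel to it. It follows that every closed leaf lies in one of finitely many maximal regions.

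Let $W=W(\Sigma)$ be maximal. The value $c$ of $f$ on a lift of $\Sigma$ is fixed by the image of $\pi_1(\Sigma)$ in $G$. Since $\mu$ has no fixed point, $\Sigma$ is not boundary-parallel. As $K$ is hyperbolic, either $W$ is a solid torus or $\Sigma$ lies in a ball. By maximality, the image of $\pi_1(\Sigma)$ has no fixed point near $c$ on the side corresponding to the outside of $W$. In particular this image is non-trivial, so $W$ is a solid torus.

The meridian of $W$ has trivial holonomy, and the holonomy of its longitude has no fixed point just outside $W$. Hence the boundary of a slightly larger solid torus is transverse to the foliation and is foliated by meridians. Replace the foliation in this larger solid torus by meridian disks, and do the same for each maximal region.

A closed leaf of the new foliation would have to meet one of these solid tori. It would then meet the core, which is a closed transversal, and this is impossible. So the new foliation has no closed leaf and is taut. It is unchanged near $\partial M$.
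\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tunnel}]
L-space knots are fibered. If $K$ is hyperbolic, the theorem therefore follows from Proposition~\ref{prop:detect} and Theorem~\ref{thm:method}. A non-hyperbolic knot of tunnel number one is a torus knot or one of the satellite knots classified in \cite{MS}, and all of these are $(1,1)$-knots. In that case $K$ is a positive braid closure by \cite{Nie1}, so $\tb(K)=2g(K)-1$ by \cite{LS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Stein}]
Condition (3) is equivalent to $m\leq2g(K)-2$, and so is condition (1) by Theorem~\ref{thm:tunnel}. The trace of a Legendrian surgery is Stein. Conversely, the adjunction inequality for a Stein trace gives $m\leq2g(K)-2$.
\end{proof}

\begin{remark}\label{rem:ties}
The tunnel number is used only to choose the heights in Lemma~\ref{lem:flow}. The rest of the argument works for any handle decomposition whose zeros can be paired along trajectories, with equivariant heights that are constant on the pairs and strictly increase along all other connecting trajectories. With several 2-handles, two competing pairings may differ by a null-homotopic loop. No action of $G$ breaks such a tie, and our argument does not remove it.
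\end{remark}

The action in Lemma~\ref{lem:action}(1) and (2) exists for every non-trivial fibered knot. This suggests the following question. By Theorem~\ref{thm:method}, a positive answer would prove Conjecture~\ref{conj}.

\begin{question}
Is the slope $2g(K)-1$ foliation-detected for every non-trivial fibered knot $K$ in $S^3$?
\end{question}

\end{document}
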